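# Nearly exact confidence envelopes for heterogeneous data in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed testing turns a family of local tests into a bound on the number of false discoveries that holds for all selections of hypotheses at once. When the null $p$-values have different known distributions, as with discrete tests, the local tests are not symmetric and the classical algorithms for computing this bound do not apply. We show that existing shortcuts can then miss a number of discoveries proportional to the number $m$ of hypotheses. We give a polynomial-time envelope that exceeds the exact closed testing bound $V$ by $O(\log(2+V))$, for every data set, every selection and every $m$. This holds for local tests of Bretagnolle, Simes and Katsevich–Ramdas type, under a margin condition on the range of thresholds. Without a margin, the loss amounts to a logarithmic shift of the rejection boundary. The result is nearly optimal: unless NP has subexponential algorithms, no polynomial-time method has error $o(\log m/\sqrt{\log\log m})$. We also give an approximation scheme for exactly calibrated local tests.

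## 1 Introduction

### 1.1 Overview of goals and motivations

Suppose that $m$ null hypotheses are tested, and let $\mathcal H_0$ index the true ones. A *confidence envelope* is a statistic $\hat V$ such that, with probability at least $1-\alpha$, we have $|S\cap\mathcal H_0|\le\hat V(S)$ for all sets $S$. Given a level $\alpha$ test $\varphi_A$ of each intersection hypothesis "$A\subseteq\mathcal H_0$", the inversion procedure of Genovese and Wasserman (2006) returns the envelope

$$\hat V^{\rm IP}(S)=\max\{|A\cap S|:\varphi_A=0\}.\tag{1}$$

This is also the closed testing bound of Goeman and Solari (2011), and every admissible envelope has this form (Goeman et al., 2021). The obstacle to using it is that the maximum runs over $2^m$ sets.

For symmetric monotone local tests the obstacle disappears, since the best $A$ consists of the largest $p$-values inside and outside $S$. Such tests ignore the null cumulative distribution functions (cdfs) $F_i$, which are known and far from uniform in many applications. Périer et al. (2026) introduced local tests that compare the number of $p$-values of $A$ below $t$ with $\sum_{i\in A}F_i(t)$, for all thresholds $t$. A hypothesis may now favour acceptance at one threshold and rejection at another, so sorting no longer finds the best set.

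These authors single out the computation of (1) as a main difficulty of the heterogeneous case. They provide computable upper bounds on it, called *shortcuts*, and leave open how far they are from (1). Our goal is to determine how much of the power of (1) can be had in polynomial time. The answer is all of it up to a logarithmic number of discoveries, and a loss of almost that order cannot be avoided.

### 1.2 Shortcuts in the context of closed testing and discrepancy theory

Exact shortcuts are known for Simes local tests (Hommel, 1988; Goeman et al., 2019) and for general symmetric monotone tests (Dobriban, 2020; Goeman et al., 2021). For some non-symmetric tests, Vesely et al. (2023) and Xu et al. (2023) use branch and bound, which may take exponential time. Blanchard et al. (2020) prove NP-hardness for bounds interpolated from arbitrary reference families. For heterogeneous tests based on the empirical cdf, we know of no earlier error guarantee or hardness result.

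Our tools come from discrepancy theory. Rounding through successive vertices of polytopes goes back to Beck and Fiala (1981) and Karmarkar and Karp (1982). It gives errors of order $\log m$ for permutations and monotone matrices (Bohus, 1990; Eisenbrand et al., 2013), and that order is sharp (Newman et al., 2012). We use a local form of this rounding, together with a thinning step that restores exact acceptance and removes the dependence on $m$.

The lower bound borrows the tree of Hoffman's example in discrepancy theory (see Matoušek, 1999, Chapter 4) and the idea of amplifying a hardness gap from Charikar et al. (2011). Additive hardness was recently proved for the related problem of bin packing (OpenAI, 2026; Doron-Arad, 2026). We do not use those results.

### 1.3 Contributions and paper organization

Section 2 sets the notation and defines the local tests.

In Section 3, we define a shortcut by linear programming. It is exact in the homogeneous case. It dominates the inversion shortcuts and the adaptive top-$k$ envelope that Périer et al. (2026) derive from Bretagnolle's inequality, sometimes by a constant fraction of $m$.

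In Section 4, we prove the main result, Theorem 7: the error of this shortcut is logarithmic in the exact bound.

In Section 5, we show that this analysis is tight. Under a standard complexity assumption, no polynomial-time algorithm improves on the order $\log m$ by more than a factor $\sqrt{\log\log m}$.

In Section 6, we treat local tests calibrated by their exact null distribution. Section 7 concludes, and Appendix A contains the proofs.

## 2 Multiple testing and local test formalism

### 2.1 Notation and assumptions

Write $[m]=\{1,\dots,m\}$. For $x\in[0,1]^m$, let $x(S)=\sum_{i\in S}x_i$ and $|x|=x([m])$. For functions $u_1,\dots,u_m$, let $u_x=\sum_ix_iu_i$. Sets are identified with their indicator vectors, so $u_A=\sum_{i\in A}u_i$. Given the $p$-values $p_1,\dots,p_m$, put $N_i(t)=\mathbf 1\{p_i\le t\}$.

As in Périer et al. (2026), the null $p$-values are independent and satisfy $\mathbb P(p_i\le t)\le F_i(t)$ for known cdfs $F_i$ on $[0,1]$. This assumption only serves to make the local tests valid; our error bounds are deterministic. A *discrete $p$-value* has a finite support containing $1$, and $F_i(t)$ is the largest support point not exceeding $t$, or $0$ if there is none.

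### 2.2 Heterogeneous local tests

**Definition 1.** Let $T=[0,t_*]$ and $\lambda\ge0$. Let $K_i:T\to[0,1]$ be nondecreasing, and let $g:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and 1-Lipschitz. A vector $x\in[0,1]^m$ is *accepted* if

$$N_x(t)\le g(K_x(t))+\lambda\sqrt{|x|}\qquad\text{for all }t\in T.\tag{2}$$

The associated *concave local tests* have $\varphi_A=0$ exactly when $A$ is accepted. They are *affine* if $g(k)=k+b$. They have *margin* $\eta\in(0,1]$ if $K_i(t_*)\le1-\eta$ for all $i$.

By monotonicity, it suffices to check (2) on the finite set $T_0=T\cap\{p_1,\dots,p_m\}$. We write $G_i=N_i-K_i$.

**Example 2 (Bretagnolle tests).** Take $K_i=F_i$, $g(k)=k$ and $\lambda^2=(1+\log(1/\alpha))/2$. These tests have level $\alpha$ for every $t_*\le1$ (Périer et al., 2026, Section 5.1). If $F_i(t)\le t$ and $t_*<1$, they have margin $1-t_*$.

**Example 3 (Simes and Katsevich–Ramdas boundaries).** Let $\Lambda_i=-\log(1-F_i)$. A unit Poisson process $\Pi$ satisfies $\mathbb P(\Pi(\Lambda_i(t))\ge1)=F_i(t)$. The standard quantile coupling therefore gives $N_A\le\Pi\circ\Lambda_A$ when $A\subseteq\mathcal H_0$.

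Apply the maximal inequality to the reverse martingale $\Pi(s)/s$, or to the martingale $\exp(\theta\Pi(s)-(e^\theta-1)s)$ with $\theta>0$. Each of the following then holds for all $t\in T$ with probability at least $1-\alpha$:

$$N_A(t)\le\frac{\Lambda_A(t)}\alpha,\qquad N_A(t)\le\frac{(e^\theta-1)\Lambda_A(t)+\log(1/\alpha)}\theta .$$

The first is a Simes boundary. With $e^\theta=1+\log(1/\alpha)$, the second is the boundary of Katsevich and Ramdas (2020). A minimum of several such lines, with levels summing to $\alpha$, gives a curved boundary. In each case Definition 1 applies with $K_i=\sigma\Lambda_i$, where $\sigma$ is the largest slope, on any range $T$ where $K_i\le1$.

## 3 A linear programming shortcut for the inversion procedure

### 3.1 Definition and first properties

**Definition 4.** Let $\hat V^{\rm LP}(S)$ be the largest value of $x(S)$ over the accepted $x\in[0,1]^m$ for which $x(S)$ and $|x|$ are integers.

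If $g$ is piecewise affine, this bound is computable in polynomial time. Indeed, for integers $v$ and $n$,

$$\min\Big\{\max_{t\in T_0}\big[N_x(t)-g(K_x(t))\big]:x\in[0,1]^m,\ x(S)=v,\ |x|=n\Big\}\tag{3}$$

is the value of a linear program, and it remains to compare it with $\lambda\sqrt n$.

**Proposition 5.** *For concave local tests, $\hat V^{\rm IP}\le\hat V^{\rm LP}$, with equality if all the $K_i$ coincide. In particular, $\hat V^{\rm LP}$ is a confidence envelope when the tests have level $\alpha$.*

*Proof.* Accepted sets are accepted vectors. Suppose the $K_i$ coincide, and let $x$ be as in Definition 4. Let $A$ index the $x(S)$ largest $p$-values in $S$ and the $x(S^c)$ largest in $S^c$. Then $N_A\le N_x$, $K_A=K_x$ and $|A|=|x|$, so $A$ is accepted. ∎

For affine tests, the minimax theorem turns (3) into a maximum over probability measures $\pi$ on $T_0$. For a given $\pi$, the inner minimum is found by sorting the scores $\int G_i\,d\pi$ inside and outside $S$. Thus every mixture of thresholds gives a valid shortcut based on sorting, and $\hat V^{\rm LP}$ uses the best mixtures.

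### 3.2 Comparison with existing shortcuts

Consider the Bretagnolle tests with $t_*=1$. The sharper of the two inversion shortcuts of Périer et al. (2026) treats the thresholds one at a time:

$$\hat V^{\rm SC1}(S)=\max\{v:\ \forall t\ \exists A,\ |A\cap S|=v\text{ and }G_A(t)\le\lambda\sqrt{|A|}\}.$$

Their adaptive top-$k$ envelope is $\hat V^{\rm JER}(S)=\min_k(\zeta_k+|S\setminus R_k|)\wedge|S|$. Here $R_k$ indexes the $k$ smallest $p$-values, $\hat m_0=\hat V^{\rm SC1}([m])$, and

$$\zeta_k=k\wedge\hat m_0\wedge\Big\lfloor\max_{|A|=\hat m_0}F_A(p_{(k)})+\lambda\sqrt{\hat m_0}\Big\rfloor .$$

**Proposition 6.** *We always have $\hat V^{\rm LP}\le\hat V^{\rm SC1}\wedge\hat V^{\rm JER}$. Moreover, there are models with $m=9s$ independent discrete $p$-values and a set $S$ of size $s$ such that, with probability tending to one as $s\to\infty$,*

$$\hat V^{\rm SC1}(S)=\hat V^{\rm JER}(S)=s,\qquad\hat V^{\rm LP}(S)\le 3s/5 .$$

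The proof is in Appendix A.1. In these models the earlier envelopes certify no discovery in $S$, while $\hat V^{\rm LP}$ certifies 40% of $S$.

## 4 Near-exactness of the shortcut

### 4.1 Main results

**Theorem 7.** *There is an absolute constant $C$ such that, for concave local tests with margin $\eta$, all $p$-values and all $S\subseteq[m]$,*

$$0\le\hat V^{\rm LP}(S)-\hat V^{\rm IP}(S)\le\frac C\eta\log\big(2+\hat V^{\rm IP}(S)\big)+\frac{C(1+\lambda)^2}{\eta^2}.$$

The bound depends neither on $m$ nor on $|S|$, and the null distributions enter only through the margin. The proof is in Appendix A.3. It does not use the integrality conditions of Definition 4, so the same guarantee holds for the single convex program that maximizes $x(S)$ under (2).

The next result needs no margin and has explicit constants.

**Theorem 8.** *For affine local tests, $\hat V^{\rm LP}$ is at most the inversion bound of the tests that accept $A$ when*

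$$N_A(t)\le K_A(t)+b+\lambda\sqrt{|A|}+3\log(|A|\vee1)+9\qquad\text{for all }t\in T .$$

We prove it in Appendix A.4. For the Bretagnolle tests on all of $[0,1]$, this shift is the same as testing sets of size $n$ at level $\alpha(1-O(\log n/\sqrt n))$.

### 4.2 The rounding lemma

Theorem 7 rests on the following lemma, proved in Appendix A.2. Its error at $t$ depends only on the mass accumulated up to $t$.

**Lemma 9.** *There is an absolute constant $C_0\ge1$ with the following property. Let $(u_i)_{i\in[m]}$ and $(w_i)_{i\in[m]}$ be two families of nondecreasing $[0,1]$-valued functions, each family being defined on a finite totally ordered set. Let $P_1,\dots,P_\ell$ partition $[m]$. For every $x\in[0,1]^m$ there is $A\subseteq\{i:x_i>0\}$ such that $|A\cap P_j|=\lfloor x(P_j)\rfloor$ for all $j$, and*

$$|u_A-u_x|\le C_0\,\ell\log(2+u_x),\qquad|w_A-w_x|\le C_0\,\ell\log(2+w_x)$$

*at every point.*

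Rounding an accepted vector may thus violate (2) by about $\log N_x(t)$. To make room for this, we first remove a fraction of order $1/k$ of the mass at rank $k$. The room gained up to rank $k$ is of order $\log k$. The mass removed from $S$ is at most of order $\log x(S)$, wherever $S$ lies.

### 4.3 The heterogeneous Simes-like tests

The second family of Périer et al. (2026, Section 5.2), derived from Döhler et al. (2018), is not of the form (2). Put $h_i(t)=F_i(t)/(\alpha(1-F_i(t_*)))$, with $t_*$ chosen so that $h_i\le1$ on $T$. The test rejects $A$ if, for some $t\in T$ with $k=N_A(t)\ge1$, the $|A|-k+1$ largest of the $h_i(t)$, $i\in A$, have sum at most $k$.

**Proposition 10.** *Suppose $h_i(t_*)\le1-\eta$ for all $i$. One linear program with $m$ variables and $O(m^2)$ constraints gives a shortcut for these tests that exceeds $\hat V^{\rm IP}(S)$ by at most $C\eta^{-1}\log^3(2m)$, where $C$ is absolute.*

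The proof is in Appendix A.5.

## 5 Lower bounds for polynomial-time shortcuts

An unbounded error is unavoidable even for $S=[m]$, that is, for bounding the number of true nulls.

**Theorem 11.** *Fix a rational $\alpha\in(0,1)$ and consider the Bretagnolle tests with $t_*\in[1/2,1]$. Restrict the inputs to discrete $p$-values with at most 26 support points each, all rational.*

1. *There are $c>0$ and inputs with arbitrarily large $m$ for which $\hat V^{\rm LP}([m])-\hat V^{\rm IP}([m])\ge c\log m$.*
2. *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes $\hat V^{\rm IP}([m])$ with additive error $O(\sqrt{\log m})$.*
3. *Unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$, none does so with additive error $o(\log m/\sqrt{\log\log m})$.*

The exponential time hypothesis rules out the inclusion in item 3. For $t_*=1/2$ the margin is $1/2$, so these lower bounds apply in the setting of Theorem 7.

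We reduce from three-dimensional matching. An instance consists of disjoint sets $Y_1,Y_2,Y_3$ of size $q$, with union $Y$, and a set of triples $E\subseteq Y_1\times Y_2\times Y_3$. Let $E_y$ be the set of triples containing $y$. A *matching* is a set of disjoint triples, and it is *perfect* if it has $q$ elements. A *fractional perfect matching* is a nonnegative weighting of $E$ that gives each $E_y$ weight one.

We use the following theorem of Petrank (1994). There are constants $B$ and $\gamma>0$ such that, among instances with all $|E_y|\le B$, it is NP-hard to distinguish those with a perfect matching from those in which every matching has at most $(1-\gamma)q$ triples.

**Lemma 12.** *Consider an instance with all $|E_y|\le B$, and integers $R,D\ge1$. In time polynomial in $(3q2^D)^R$, one can build a set $W$ and 24 ordered partitions of $W$ into $L$ blocks, where $6^{R-1}\le L\le q(3q2^D)^R$ and $|W|\le BL$, with the following properties. Let $Q_{k,j}$ be the union of the first $j$ blocks of partition $k$.*

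* *(a) A fractional perfect matching yields $x\in[0,1]^W$ with $x(Q_{k,j})=j$ for all $k,j$. A perfect matching yields such an $x$ in $\{0,1\}^W$.*
* *(b) If every matching has at most $(1-\gamma)q$ triples, then for every $X\subseteq W$ there are $k$ and $0\le j\le L$ with*
$$|X\cap Q_{k,j}|\le j-\Gamma+(|X|-L)_+ .$$
*Here $\Gamma=cR\sqrt D$, and $c>0$ depends only on $B$ and $\gamma$.*

Lemma 12 is proved in Appendix A.6. In Appendix A.7, we encode each partition by one support point per hypothesis and deduce Theorem 11.

## 6 Exactly calibrated local tests

When the $F_i$ are known, one can do without concentration inequalities. Suppose they are carried by a finite set $\mathcal A$, given as part of the input, with rational masses. For independent uniform variables $U_i$, put

$$Y_A(t)=\sum_{i\in A}\big(\mathbf 1\{U_i\le F_i(t)\}-F_i(t)\big),\qquad Z_A=\max_{t\in\mathcal A}Y_A(t).$$

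Let $z_\beta(A)$ be the smallest $z$ with $\mathbb P(Z_A>z)\le\beta$. Let $\hat V^{\rm IP}_{\beta,\varepsilon}$ be the inversion bound of the tests that accept $A$ when

$$\sup_{t\in[0,1]}\big(N_A(t)-F_A(t)\big)\le z_\beta(A)+\varepsilon\sqrt{|A|}.$$

By the quantile coupling, $\hat V^{\rm IP}_{\alpha,0}$ is a confidence envelope. It is at least as sharp as the inversion of any other valid non-randomized calibration of this statistic, including Bretagnolle's. These tests have no evident convexity, but they can still be inverted approximately.

**Theorem 13.** *For fixed rationals $0<\varepsilon<\alpha<1$, there is a polynomial-time algorithm that computes a confidence envelope $\hat V$ satisfying, for all data and all $S$,*

$$\hat V^{\rm IP}_{\alpha,0}(S)\le\hat V(S)\le\hat V^{\rm IP}_{\alpha-\varepsilon,\varepsilon}(S).$$

The proof is in Appendix A.8. The degree of the polynomial grows quickly as $\varepsilon$ decreases, so this algorithm is of theoretical interest only.

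## 7 Conclusion and perspectives

Heterogeneity makes exact closed testing intractable, but linear programming recovers it up to a logarithmic number of discoveries. Local tests for heterogeneous data can therefore be chosen for their power within the class of Definition 1, with no need to symmetrize them.

A factor $\sqrt{\log\log m}$ remains between our upper and lower bounds. The constant in Theorem 7 is large and has not been optimized, and we have not measured the gap on real data. Permutation-based local tests, which adapt to dependence, are not covered.

## References

- Beck, J. and Fiala, T. (1981). "Integer-making" theorems. *Discrete Appl. Math.* 3.
- Blanchard, G., Neuvial, P. and Roquain, E. (2020). Post hoc confidence bounds on false positives using reference families. *Ann. Statist.* 48.
- Bohus, G. (1990). On the discrepancy of 3 permutations. *Random Structures Algorithms* 1.
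- Charikar, M., Newman, A. and Nikolov, A. (2011). Tight hardness results for minimizing discrepancy. *SODA*.
- Dobriban, E. (2020). Fast closed testing for exchangeable local tests. *Biometrika* 107.
- Döhler, S., Durand, G. and Roquain, E. (2018). New FDR bounds for discrete and heterogeneous tests. *Electron. J. Stat.* 12.
- Doron-Arad, I. (2026). Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. arXiv:2611.09447.
- Eisenbrand, F., Pálvölgyi, D. and Rothvoß, T. (2013). Bin packing via discrepancy of permutations. *ACM Trans. Algorithms* 9.
- Genovese, C. and Wasserman, L. (2006). Exceedance control of the false discovery proportion. *J. Amer. Statist. Assoc.* 101.
- Goeman, J., Hemerik, J. and Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. *Ann. Statist.* 49.
- Goeman, J., Meijer, R., Krebs, T. and Solari, A. (2019). Simultaneous control of all false discovery proportions in large-scale multiple hypothesis testing. *Biometrika* 106.
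- Goeman, J. and Solari, A. (2011). Multiple testing for exploratory research. *Statist. Sci.* 26.
- Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. *Biometrika* 75.
- Karmarkar, N. and Karp, R. (1982). An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*.
- Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Ann. Statist.* 48.
- Matoušek, J. (1999). *Geometric Discrepancy*. Springer.
- Newman, A., Neiman, O. and Nikolov, A. (2012). Beck's three permutations conjecture: a counterexample and some consequences. *FOCS*.
- OpenAI (2026). Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math.
- Périer, R., Blanchard, G., Döhler, S., Durand, G. and Roquain, E. (2026). Confidence envelopes for the false discoveries with heterogeneous data. arXiv:2604.11812.
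- Petrank, E. (1994). The hardness of approximation: gap location. *Comput. Complexity* 4.
- Vesely, A., Finos, L. and Goeman, J. (2023). Permutation-based true discovery guarantee by sum tests. *J. R. Stat. Soc. B* 85.
- Xu, N., Solari, A. and Goeman, J. (2023). Closed testing with Globaltest, with application in metabolomics. *Biometrics* 79.

## A Proofs

### A.1 Proof of Proposition 6

Let $x$ be accepted, with $v=x(S)$ and $n=|x|$ integers. The vertices of $\{y\in[0,1]^m:y(S)=v,\ |y|=n\}$ are sets. For each $t$, one of them satisfies $G_A(t)\le G_x(t)\le\lambda\sqrt n$. Hence $v\le\hat V^{\rm SC1}(S)$, and in the same way $n\le\hat m_0$.

Next, the integer $v-|S\setminus R_k|$ is at most $x(R_k)\le k\wedge n\wedge N_x(p_{(k)})$. By (2) and $n\le\hat m_0$, it is at most $\zeta_k$. Hence $v\le\hat V^{\rm JER}(S)$.

For the second claim, use the following hypotheses.

| Number | Status | Support | $p_i$ | $(G_i(\frac14),G_i(\frac12))$ |
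|---|---|---|---|---|
| $s$, forming $S$ | false | $\{\frac14,1\}$ | $\frac14$ | $(\frac34,\frac34)$ |
| $3s$ | false | $\{\frac14,\frac12,1\}$ | $\frac12$ | $(-\frac14,\frac12)$ |
| $5s$ | true | $\{\frac12,1\}$ | $\frac12$ or $1$ | $(0,\frac12)$ or $(0,-\frac12)$ |

The number $Z$ of $p$-values equal to 1 is binomial with parameters $5s$ and $1/2$. So $2s\le Z\le2.6s$ with probability tending to one, and we work on this event. All $G_i$ vanish outside $[1/4,1)$.

For $t\in[1/4,1/2)$, the union $A$ of the first two groups has $G_A(t)=0$. For $t\in[1/2,1)$, the set $A=S\cup\{i:p_i=1\}$ has $G_A(t)\le0$. Thus $\hat V^{\rm SC1}(S)=s$.

A set of $4s$ true nulls containing at least $2s$ with $p_i=1$ is accepted, so $\hat m_0\ge4s$. It follows that $\zeta_k\ge k\wedge s$ for all $k$, and so $\hat V^{\rm JER}(S)=s$.

Finally, an accepted $x$ satisfies

$$\tfrac94x(S)-\tfrac12Z\le2G_x(\tfrac14)+G_x(\tfrac12)\le9\lambda\sqrt s .$$

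Hence $x(S)\le2Z/9+4\lambda\sqrt s\le3s/5$ for large $s$. ∎

### A.2 Proof of Lemma 9

We modify a vector $y$, initially $x$, in rounds. Let $J=\{i:0<y_i<1\}$ and $r=|J|$. Coordinates outside $J$ never change. A round is performed as long as $r\ge4\ell+16$.

*One round.* Put $a=\lfloor r/16\rfloor\ge r/32$ and $U=\sum_{i\in J}y_iu_i$, which takes values in $[0,r]$. The nondecreasing function $\lfloor a\sqrt{U/r}\rfloor$ has at most $a+1$ level sets, and they are intervals. Consider the vectors of $[0,1]^J$ that preserve

- the value of $U$ at the first and last point of each of these intervals,
- the corresponding values for the family $(w_i)$,
- the sum over each $P_j\cap J$.

They form a nonempty polytope, defined in the cube by at most $4(a+1)+\ell\le r/2$ equations. Replace $(y_i)_{i\in J}$ by a vertex. At most $r/2$ coordinates remain fractional.

*The error.* Let $U'$ be the new sum over $J$. It is nondecreasing and agrees with $U$ at both ends of each interval. Therefore, at every point,

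$$|\sqrt{U'}-\sqrt U|\le\sqrt r/a\le32/\sqrt r.\tag{4}$$

Adding the same nonnegative quantity to $U$ and $U'$ can only decrease the left side. So $\sqrt{u_y}$ also changes by at most $32/\sqrt r$. The successive values of $r$ are at least 20 and are at least halved each time, so these changes sum to less than 25.

Fix a point $t$. Throughout the rounds we have $u_y(t)\le M:=(\sqrt{u_x(t)}+25)^2$. In each round, $U(t)$ and $U'(t)$ are thus at most $r\wedge M$. By (4), $u_y(t)$ changes by at most $64\min(1,\sqrt{M/r})$. There are at most $\log_2M$ rounds with $r\le M$, and the others contribute a geometric series. The total change is at most $64(\log_2M+4)$.

*The last step.* When $r<4\ell+16$, set $\lfloor y(P_j\cap J)\rfloor$ coordinates of each $P_j\cap J$ to one and the others to zero. This gives the required cardinalities and adds an error of at most $4\ell+16$. The same estimates hold for $(w_i)$. ∎

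### A.3 Proof of Theorem 7

Let $x$ be accepted, and put $v=x(S)$ and $n=|x|$. Set

$$\kappa=2C_0,\qquad c=2\kappa/\eta,\qquad c_0=\big(7\kappa(1+\lambda)/\eta\big)^2 .$$

Note that $c+2\le c_0/2$.

*Step 1: thinning and rounding.* Let $\psi(s)=s$ for $0\le s\le c_0$, and $\psi(s)=c_0+c\log(s/c_0)$ for $s>c_0$. This function is concave, increasing and 1-Lipschitz. Number the hypotheses so that $p_1\le\dots\le p_m$, and put

$$s_j=x_1+\dots+x_j,\qquad d_j=\psi(s_j)-\psi(s_{j-1})\in[0,x_j],\qquad y=x-d .$$

Then $|y|=n-\psi(n)$. By concavity, $d_j$ can only increase for $j\in S$ if the partial sums are restricted to indices in $S$. The resulting sum telescopes, so $d(S)\le\psi(v)$.

Apply Lemma 9 to $y$, with the families $(N_i)$ and $(K_i)$ on $T_0$ and the partition $\{S,S^c\}$. We obtain a set $A$ with

$$|A\cap S|\ge v-\psi(v)-1,\qquad n-\psi(n)-2\le|A|\le n.\tag{5}$$

*Step 2: $A$ is accepted.* Fix $t\in T_0$, omit it from the notation, and put $\nu=N_x$. If $\nu\le c_0$, then $y_j=0$ whenever $p_j\le t$. So $N_A=0$ and (2) holds at $t$.

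Assume now that $\nu>c_0$. Since $N_y=\nu-\psi(\nu)$,

$$N_A\le\nu-\psi(\nu)+\kappa\log(2+\nu).\tag{6}$$

The indices with $p_j\le t$ have lost total mass $\psi(\nu)$, and each has $K_j\le1-\eta$. The other indices have $s_{j-1}\ge\nu$, hence $d_j\le cx_j/\nu$. Therefore

$$K_y\ge(1-c/\nu)K_x-(1-\eta)\psi(\nu).$$

Let $f=g+\lambda\sqrt n$. It is nondecreasing and 1-Lipschitz. Being concave and nonnegative, it satisfies $f(\theta k)\ge\theta f(k)$ for $\theta\in[0,1]$. As $f(K_x)\ge\nu$, we get

$$f(K_y)\ge\nu':=\nu-c-(1-\eta)\psi(\nu).$$

We claim that

$$f(K_A)\ge\nu'-\kappa\log(2+\nu).\tag{7}$$

If $K_y\le\nu$, this follows from Lemma 9 and the Lipschitz property. Suppose $K_y>\nu$, and put $\theta=\kappa\log(2+\nu)/\nu$. If $\theta>1$, the right side of (7) is negative. Otherwise, since $\log(2+k)/k$ is decreasing, Lemma 9 gives $K_A\ge(1-\theta)K_y$. Hence $f(K_A)\ge(1-\theta)\nu'\ge\nu'-\theta\nu$, which is (7).

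Using (5), $n\ge\nu>c_0$ and $\log z\le\sqrt z$, we also have

$$\sqrt n-\sqrt{|A|}\le\frac{\psi(n)+2}{\sqrt n}\le\frac{c_0+c+2}{\sqrt{c_0}}\le2\sqrt{c_0}.\tag{8}$$

Combine (6), (7) and (8), and use $\log(2+\nu)\le\log(\nu/c_0)+\log(2+c_0)$ and $\eta c=2\kappa$:

$$\begin{aligned}g(K_A)+\lambda\sqrt{|A|}-N_A&\ge\eta\psi(\nu)-c-2\kappa\log(2+\nu)-2\lambda\sqrt{c_0}\\&\ge\eta c_0-c-2\kappa\log(2+c_0)-2\lambda\sqrt{c_0}\\&\ge\sqrt{c_0}\,\big(7\kappa(1+\lambda)-6\kappa-2\lambda\big)>0 .\end{aligned}$$

The last line uses $c\le2\kappa\sqrt{c_0}$ and $\log(2+c_0)\le2\sqrt{c_0}$. So $A$ is accepted.

*Step 3: conclusion.* Put $V=\hat V^{\rm IP}(S)$. By (5), $v\le V+1+\psi(v)$. Since $\psi(v)\le c_0+v/2$, this gives $v\le2(V+1+c_0)\le c_0(V+3)$. Substituting back,

$$v\le V+1+c_0+c\log(V+3),$$

which is the upper bound. The lower bound is Proposition 5. ∎

### A.4 Proof of Theorem 8

Let $x$ be accepted, with $x(S)$ and $n=|x|\ge1$ integers. We again modify $y=x$ in rounds, with $J$ and $r$ as in Appendix A.2. Let $z\in[0,1]^J$ be whichever of $(y_i)_{i\in J}$ and $(1-y_i)_{i\in J}$ has the smaller sum.

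The function $N_z+K_z$ is nondecreasing on $T_0$ and at most $2|z|$. So $\lfloor(N_z+K_z)/3\rfloor$ has at most $2|z|/3+1$ level sets. For each level set, with first point $t_1$ and last point $t_2$, we preserve one linear form in $z$.

- If $z=y$ on $J$, we preserve $N_z(t_2)-K_z(t_1)$. On the level set, this is an upper bound for the new $G_z$, and it exceeds the old $G_z$ by less than 3.
- If $z=1-y$ on $J$, we preserve $N_z(t_1)-K_z(t_2)$. On the level set, this is a lower bound for the new $G_z$, and it is below the old $G_z$ by less than 3.

We also preserve the sums over $S$ and $S^c$, and move $z$ to a vertex of the resulting polytope. In both cases $G_y$ increases by less than 3 at every point, and at most $2|z|/3+3$ coordinates remain fractional.

We have $|z|\le n$ in the first round and $|z|\le r/2$ in every round. So after $k$ rounds, $r\le9/2+2n/3^k$. For $k=\lfloor\log_3n\rfloor+1$ this gives $r\le6$. Round the remaining coordinates while keeping both sums. We obtain $A$ with $|A\cap S|=x(S)$, $|A|=n$ and

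$$G_A\le G_x+3k+6\le G_x+3\log n+9\qquad\text{on }T_0 .\qquad∎$$

### A.5 Proof of Proposition 10

The sum of the $r$ largest among numbers $h_i\in[0,1]$ equals $\min_{\theta\in[0,1]}\{r\theta+\sum_i(h_i-\theta)_+\}$. Define

$$\Psi_x(t,\theta)=\theta+\theta|x|+\sum_ix_i(h_i(t)-\theta)_+-(1+\theta)N_x(t).$$

The test accepts $A$ if and only if $\Psi_A(t,\theta)>0$ for all $\theta\in[0,1]$ and all $t\in T_0$ with $N_A(t)\ge1$. When $N_A(t)=0$, we have $\Psi_A(t,\theta)\ge0$.

Maximize $x(S)$ over $x\in[0,1]^m$ subject to $\Psi_x\ge0$ on $T_0\times[0,1]$. By piecewise linearity, it suffices to impose this for $\theta\in\{0,1,h_1(t),\dots,h_m(t)\}$. For an optimal $x$, the number $\lfloor x(S)\rfloor$ is a shortcut.

*Rounding.* Let $d=\lceil\log_2m\rceil$, and list in any order the dyadic intervals $I\subseteq[0,1]$ of length at least $2^{-d}$. Add to $T_0$ a smallest point $o$ with $h_i(o)=0$. On the pairs $(I,t)$, in lexicographic order, define

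$$w_i(I,t)=\frac1{d+1}\Big(\big|I\cap[0,h_i(t)]\big|+\sum_{I'<I}\big|I'\cap[0,h_i(t_*)]\big|\Big).$$

These functions are nondecreasing with values in $[0,1]$. Apply Lemma 9 to $x$, with $(N_i)$, $(w_i)$ and the partition $\{S,S^c\}$.

Since $|I\cap[0,h_i(t)]|=(d+1)(w_i(I,t)-w_i(I,o))$, the weighted sum of these lengths changes by $O(\log^2(2m))$ for each $I$ and $t$. If $\theta$ is a multiple of $2^{-d}$, then $[\theta,1]$ splits into at most $d+1$ listed intervals, and $(h_i(t)-\theta)_+$ is the sum of the corresponding lengths. Moving $\theta$ to such a multiple changes $\sum_ix_i(h_i(t)-\theta)_+$ by at most 1, and likewise for $A$. Hence $|\Psi_A-\Psi_x|\le\Delta$ everywhere, with $\Delta=O(\log^3(2m))$.

*Repair.* Remove from $A$ the indices of its $\lfloor\Delta/\eta\rfloor+1$ smallest $p$-values, or all indices if there are fewer. Call the result $A'$. If $N_{A'}(t)\ge1$, every removed index has $p_i\le t$, and its removal increases $\Psi(t,\theta)$ by $1-(h_i(t)-\theta)_+\ge\eta$. So $A'$ is accepted, and $|A'\cap S|\ge\lfloor x(S)\rfloor-\Delta/\eta-1$. ∎

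### A.6 Proof of Lemma 12

*Construction.* Build a rooted tree in which a path from the root to a leaf consists of $R$ stages. In each stage, the path chooses a point $y\in Y$ and then $D$ signs, one after the other.

A *copy* is a pair $(u,\sigma)$, where $u$ is a vertex at which a stage starts and $\sigma$ is a string of fewer than $D$ signs. Note that a copy does not record the point $y$ chosen at $u$. Let $W=\{\text{copies}\}\times E$, and let $L$ be $q$ times the number of copies. The stated size bounds follow.

Consider the edge on which sign $s$ is chosen, after the choices $y$ and $\sigma$ in the stage starting at $u$. Attach to it the block $\{(u,\sigma)\}\times E_y$. If $y\in Y_i$, say that this edge has class $(i,s)$. The $L$ blocks of each of the six classes partition $W$.

Traverse the tree depth first. Order each class in two ways: by the time at which its edges are descended, and by the time at which they are climbed back. These 12 orders and their reversals are the 24 ordered partitions.

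Using the given matching in every copy proves (a).

*Proof of (b).* Fix $X\subseteq W$. Call *excess* of a union $Q$ of $j$ blocks of one partition the number $|X\cap Q|-j$. Let $e_y(u,\sigma)$ be the excess of the block $\{(u,\sigma)\}\times E_y$.

In a given copy, $X$ has at least $q-\sum_y(e_y)_-$ triples. Deleting those that contain a point with $e_y>0$ removes at most $2\sum_y(e_y)_+$ triples and leaves a matching. Hence, in every copy,

$$\sum_{y\in Y}e_y^2\ge\sum_{y\in Y}|e_y|\ge\gamma q/2 .$$

Fix $u$, draw $y\in Y$ and signs $s_1,\dots,s_D$ uniformly and independently, and put

$$M=\sum_{l=1}^Ds_l\,e_y(u,s_1\cdots s_{l-1}).$$

The terms are conditionally symmetric and bounded by $B$. So $\mathbb EM=0$ and $\mathbb EM^4\le3B^4D^2$, while the previous display gives $\mathbb EM^2\ge\gamma D/6$. By Hölder's inequality,

$$\max M\ge\tfrac12\mathbb E|M|\ge\frac{(\mathbb EM^2)^{3/2}}{2(\mathbb EM^4)^{1/2}}\ge12c\sqrt D$$

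for some $c=c(B,\gamma)>0$. Making a maximizing choice in each stage, we reach a leaf such that the signed excesses along its path sum to at least $12\Gamma$.

When the traversal visits this leaf, the edges of the path are exactly those that have been descended and not yet climbed back. In each class, their total excess is therefore the difference of the excesses of two initial segments. One of these 12 segments has excess at least $\Gamma$ in absolute value.

If that excess is negative, (b) holds. If it is positive, the complementary segment, which is initial in the reversed order, has excess at most $|X|-L-\Gamma$, and (b) holds again. ∎

### A.7 Proof of Theorem 11

*The data set.* Start from Lemma 12, with $R$ large enough in terms of $\lambda$. Choose an integer $n\ge\max(2L,4\lambda^2)$ with

$$\tfrac{63}{64}L\le\lambda\sqrt n\le\tfrac{63}{64}L+1 .$$

Such an $n$ exists for large $L$, and one can be found from $O(\log L)$ digits of $\lambda$. Put $\tau_k=(k+1)/64$ and

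$$a_{k,j}=\tau_k+\frac j{128L|W|},\qquad z_{k,j}=(k-1)L+j\qquad(1\le k\le24,\ 1\le j\le L).$$

The points $a_{k,j}$ increase with $z_{k,j}$ and lie in $(\tau_0,1/2)$. We use three kinds of hypotheses.

First, each $w\in W$ is a hypothesis with $p_w=\tau_0$. Its support consists of $\tau_0$, of $1$, and of the 24 points $a_{k,j}$ such that $w$ lies in block $j$ of partition $k$. For $x\in[0,1]^W$,

$$G_x(\tau_0)=\tfrac{63}{64}|x|,\qquad G_x(a_{k,j})=(1-\tau_{k-1})|x|-\tfrac1{64}x(Q_{k,j})-\rho\quad\text{for some }\rho\in[0,1].\tag{9}$$

Second, a hypothesis with support $\{a,1\}$ and $p$-value $a<1/2$ has $G_i=1-a\in[1/2,1]$ on $[a,1)$, and $G_i=0$ elsewhere. Go through the points $a_{k,j}$ in increasing order. At each one, add such a hypothesis if the total contribution of those added remains at most $z_{k,j}/64$. By induction, their total contribution at $a_{k,j}$ lies in

$$[z_{k,j}/64-1,\ z_{k,j}/64].\tag{10}$$

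At most $L$ hypotheses are added.

Third, add hypotheses with support $\{1\}$ and $p$-value 1, for which $G_i=0$, until there are $n-L$ hypotheses outside $W$. Then $L\le m=O(L^2)$.

*If there is a fractional perfect matching.* Extend the vector of Lemma 12(a) by ones outside $W$, so that $|x|=n$. By (9) and (10), $G_x\le63L/64$ at $\tau_0$ and at every $a_{k,j}$, hence everywhere. Thus $\hat V^{\rm LP}([m])\ge n$. If there is a perfect matching, then $\hat V^{\rm IP}([m])\ge n$.

*If all matchings have at most $(1-\gamma)q$ triples.* We claim that

$$\hat V^{\rm IP}([m])\le n-\Gamma/64+4.\tag{11}$$

Let $A$ be accepted. Put $X=A\cap W$ and $e=|X|-L$, and let $d$ be the number of hypotheses outside $W$ that are not in $A$. Then $|A|=n+e-d$, and

$$\lambda\sqrt{|A|}\le\tfrac{63}{64}L+1+\tfrac14e_+ .$$

Acceptance at $\tau_0$ gives $63e/64\le1+e_+/4$, so $e\le1$.

Take $(k,j)$ from Lemma 12(b). If $j=0$, then $\Gamma\le1$, and $|A|\le n+1$ suffices for (11). Otherwise (9), (10) and acceptance at $a_{k,j}$ give

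$$\tfrac{63}{64}L+(1-\tau_{k-1})e+\tfrac1{64}(\Gamma-1)-2-d\ \le\ G_A(a_{k,j})\ \le\ \tfrac{63}{64}L+\tfrac54 .$$

Since $\tau_{k-1}e\le1/2$, we get $d-e\ge\Gamma/64-4$. This proves (11).

*Item 1.* Take $q=2$ and $E=\{000,011,101,110\}$. The weights $1/2$ form a fractional perfect matching, and no two triples are disjoint. With $D=1$ and $R\to\infty$, the gap between $\hat V^{\rm LP}([m])$ and $\hat V^{\rm IP}([m])$ is at least of order $R$, while $\log m=O(R)$.

*Item 2.* Use Petrank's instances and $D=\lceil\log_2q\rceil$. Then $\log m=O(RD)$, and the two cases are separated by $cR\sqrt D/64-4$. An error $O(\sqrt{\log m})=O(\sqrt{RD})$ is less than half of this when $R$ is a large enough constant. The reduction then takes polynomial time, so such an algorithm would give $\mathrm P=\mathrm{NP}$.

*Item 3.* Keep $D$ and take $R=\lceil q^\varepsilon\rceil$. Since $m\ge6^{R-1}$, the quantity $\log\log m$ is at least of order $\varepsilon D$. An error $o(\log m/\sqrt{\log\log m})$ is then $o(R\sqrt D)$ as $q\to\infty$. The two cases are thus distinguished in time $2^{O(q^\varepsilon\log q)}$. As $\varepsilon>0$ is arbitrary and every problem in NP reduces to this one in polynomial time, the inclusion of item 3 follows. ∎

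### A.8 Proof of Theorem 13

We group the sets $A$ into polynomially many classes with almost constant critical value, and solve one linear program per class. The constants $\delta\in\{1,1/2,1/3,\dots\}$ and $n_0$ will depend only on $\varepsilon$. Here $G_i=N_i-F_i$.

*Signatures.* A *grid* is a partition of $\mathcal A$ into at most $1/\delta+1$ intervals. Given a grid, the *type* of $i$ records whether $i\in S$, and the values of $\underline F_i=\delta\lfloor F_i/\delta\rfloor$ at the first and last point of each interval. The number $\ell$ of types is bounded in terms of $\delta$.

A *signature* is a grid together with a number of hypotheses to be chosen from each type, subject to three conditions:

- no number exceeds the size of its type;
- the numbers have sum $n\ge n_0$;
- $\underline F_A(\max I)-\underline F_A(\min I)\le2\delta n$ for each interval $I$, where $A$ is any set with these numbers.

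There are polynomially many signatures. Every $A$ with $|A|=n\ge n_0$ has one: take as grid the level sets of $\lfloor F_A/(\delta n)\rfloor$. Every $A$ with a given signature satisfies $F_A(\max I)-F_A(\min I)\le3\delta n$.

*Critical values.* Fix a signature and a set $A_0$ having it, and put $Z^\circ=\max_IY_{A_0}(\min I)$. The law of $Z^\circ$ is computable in polynomial time, by convolving $n$ laws on a cube of bounded dimension.

Let $A$ be any set with the same signature. Match the elements of $A$ and $A_0$ type by type, and give matched elements the same uniform variable. Then

$$|Z_A-Z^\circ|\le\max_I|Y_A(\min I)-Y_{A_0}(\min I)|+\max_I\max_{t\in I}|Y_A(t)-Y_A(\min I)| .$$

For a fixed $I$, the first difference is a sum of $n$ independent centred variables, each bounded by 1 and of variance at most $\delta$. Its fourth moment is at most $3(\delta n)^2+\delta n$.

For the second difference, symmetrize with independent signs. Given the uniform variables, the sets $\{i\in A:F_i(\min I)<U_i\le F_i(t)\}$ are nested in $t\in I$. The symmetrized process is thus a simple random walk, with a number $H$ of steps satisfying $\mathbb EH^2\le(3\delta n)^2+3\delta n$. By Doob's inequality, the fourth moment of the maximum over $t\in I$ is at most an absolute multiple of $\mathbb EH^2$.

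Summing over the intervals gives $\mathbb E|Z_A-Z^\circ|^4\le C(\delta n^2+n)$, with $C$ absolute. For $\delta$ small and $n_0$ large, Markov's inequality yields

$$\mathbb P\big(|Z_A-Z^\circ|>\varepsilon\sqrt n/3\big)\le\varepsilon/2 .$$

Let $z^\circ$ be the smallest $z$ with $\mathbb P(Z^\circ>z)\le\alpha-\varepsilon/2$, and put $b=\lceil z^\circ+\varepsilon\sqrt n/3\rceil$. Using the last display in both directions, every $A$ with this signature satisfies

$$0\le z_\alpha(A)\le b\le z_{\alpha-\varepsilon}(A)+2\varepsilon\sqrt n/3+1.\tag{12}$$

*The algorithm.* Call a signature *feasible* if some $x\in[0,1]^m$ has the prescribed sum over each type and satisfies $G_x(p_j)\le b$ for all $j$. This is a linear program. Test the sets of size less than $n_0$ directly with critical value $z_\alpha(A)$, computing the law of $Z_A$ by enumeration. Let $\hat V(S)$ be the largest number of elements of $S$ in a feasible signature or in an accepted small set.

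By (12), every set of size at least $n_0$ accepted with critical value $z_\alpha(A)$ has a feasible signature. So $\hat V^{\rm IP}_{\alpha,0}(S)\le\hat V(S)$.

Conversely, round a feasible $x$ by Lemma 9, using the families $(N_i)$ and $(F_i)$ and the partition into types. The resulting set $A$ has the same signature, and

$$\sup_tG_A(t)\le b+2C_0\ell\log(2+n).$$

For $n_0$ large enough, (12) bounds the right side by $z_{\alpha-\varepsilon}(A)+\varepsilon\sqrt n$. Accepted small sets also pass this more lenient test. Hence $\hat V(S)\le\hat V^{\rm IP}_{\alpha-\varepsilon,\varepsilon}(S)$. ∎
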